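\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\AV}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[KFP operators with rough drift]{Global Sobolev theory for
Kolmogorov-Fokker-Planck operators with rough nonlinear drift and
coefficients of small mean oscillation}
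\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study operators
\[
\LL u=\sum_{i,j=1}^{q}a_{ij}(x,t)u_{x_ix_j}+b(x,t)\cdot\nabla u-\partial_tu,
\qquad (x,t)\in\R^{N+1},
\]
whose coefficients are measurable in $t$ and whose drift is a nonlinear
chain. The links of the chain are only Lipschitz continuous, with Jacobians
in convex sets of matrices of full rank. In the other variables $b$ is
H\"older continuous with the scale-invariant exponents. We prove global
$W_X^{2,p}$ estimates and unique solvability, for $1<p<\infty$, when three
quantities are small at small scales: the mean oscillation in $x$ of the
$a_{ij}$, the H\"older seminorm of $b$, and a Carleson norm of $\dv b$.
This extends the theorem of Biagi and Bramanti, in which $b=Bx$ with $B$
constant and nilpotent. The Carleson condition holds when the H\"older
modulus $\omega$ of $b$ satisfies $\int_0^1\omega(r)^2dr/r<\infty$. For every
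modulus violating this condition we construct a drift for which the estimate
is false for all $p$ and all $a_{ij}$. The convexity assumption is shown to
be optimal as well.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The problem and its context}

The subject of this paper is the $L^p$ theory of the Kolmogorov-Fokker-Planck
(KFP) operators
\begin{equation}\label{L}
\LL u=\sum_{i,j=1}^{q}a_{ij}(x,t)\partial^2_{x_ix_j}u+Yu,\qquad
Yu=b(x,t)\cdot\nabla u-\partial_tu .
\end{equation}
The variable $x\in\R^N$ is split into blocks $x=(x^0,\dots,x^k)$, with
$x^j\in\R^{d_j}$ and $d_0=q$, and so is $b=(b^0,\dots,b^k)$. We write
$\nabla_j$ for the gradient in $x^j$, so that the second order part of $\LL$
is $A:\nabla_0^2u$, where $A=(a_{ij})$. Our structural assumptions are these.

\begin{itemize}
\item[\textbf{(H1)}] $A$ is Borel measurable and symmetric, and
$\nu I\le A\le\nu^{-1}I$ on $\R^{N+1}$ for some $\nu>0$.
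\item[\textbf{(H2)}] $b$ is Borel measurable and locally bounded, and $b^0$ is
Lipschitz in $x$, uniformly in $t$. For $1\le j\le k$, the block $b^j$ depends
only on $x^{j-1},\dots,x^k,t$. For all values of $x^j,\dots,x^k,t$, the
\emph{link} $x^{j-1}\mapsto b^j$ is Lipschitz and
$\nabla_{j-1}b^j\in\KK_j$ a.e. Here $\KK_j$ is a compact convex set of
$d_j\times d_{j-1}$ matrices of rank $d_j$. Finally, the number $\omega_b(1)$
in \eqref{omega} below is finite.
\end{itemize}

The basic example is
\begin{equation}\label{B}
b=Bx,\qquad b^0=0,\qquad b^j=B_jx^{j-1},\qquad \operatorname{rank}B_j=d_j,
\end{equation}
which gives the homogeneous operators of Lanconelli and Polidoro \cite{LP}. For
this drift, local $L^p$ estimates with $VMO$ coefficients go back to
\cite{BCM}. Biagi and Bramanti \cite{BB} proved the global estimate
\begin{equation}\label{basic}
\|\nabla_0^2u\|_{L^p(\R^{N+1})}\le
c\big\{\|\LL u\|_{L^p(\R^{N+1})}+\|u\|_{L^p(\R^{N+1})}\big\},
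\qquad 1<p<\infty,
\end{equation}
and the related existence theorems, for coefficients which are $VMO$ in $x$
and measurable in $t$. The kinetic case had been treated by Dong and
Yastrzhembskiy \cite{DY}, who also allow weights and mixed norms (which we do
not consider). Other results for linear drifts can be found in
\cite{AN,BCLP,CZ,Hi,Su}.

For nonlinear drifts the closest work is that of Menozzi \cite{M}. There $A$
is continuous in $x$, the drift is Lipschitz in all the space variables, and
the Jacobians $\nabla_{j-1}b^j$ are H\"older continuous. The convexity
condition in (H2) is taken from that paper and from \cite{DM}. Chaudru de
Raynal and Menozzi \cite{CM} proved weak uniqueness and Krylov estimates for
the associated diffusion when $A$ and the Jacobians are H\"older continuous
and $b^j$ is H\"older continuous in $x^i$, $i\ge j$, with an exponent
\emph{larger} than $(2j-1)/(2i+1)$. They leave the critical exponents open.
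They also suggest that the H\"older continuity of the Jacobians is an artefact
of the method, which linearizes the drift in order to use a Gaussian kernel.

We prove \eqref{basic} with no continuity of the Jacobians, at the critical
exponents, and for coefficients of small mean oscillation. In this generality
a new obstruction appears. The estimate can fail for $A=I$ and a drift which
is arbitrarily close to \eqref{B} in the critical norms, even if its critical
H\"older seminorm tends to zero at small scales. We exclude this obstruction
by a Carleson condition on $\dv b$. In terms of the modulus of continuity of
$b$, the exact threshold is a square Dini condition. Conditions of these two
kinds are familiar from the theory of elliptic measure \cite{FJK,FKP}.

Let us describe the method and the origin of its ingredients. As in \cite{BB},
we compare $\LL$ with a model operator whose matrix depends only on $t$. Our
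model keeps the nonlinear links, so it has no explicit fundamental solution.
We obtain gradient bounds for it by coupling and change of measure, in the
spirit of \cite{GW,HM}. The coupling is steered by a feedback built by
backstepping, a device of control theory \cite{FK}. These bounds give an
inequality between Littlewood-Paley pieces of $u$ at different scales. As in
Bony's calculus \cite{Bo}, the one term which is hard to sum is the
interaction of $u$ and $\dv b$ at equal frequencies. We remove it by adding a
corrector to $u$. The summations use Wilson's intrinsic square function
\cite{W} and stopping arguments from \cite{CMS,FJ}.

\subsection{Structure of the paper}
Section \ref{sec main} contains the statements, and Section \ref{sec tools}
the tools from real analysis. Section \ref{sec model} is devoted to the model
operator. The global estimate is proved in Section \ref{sec xt}, and the
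existence theorem in Section \ref{sec exist}. In Section \ref{sec drift} we
verify the Carleson condition in three cases and construct the
counterexamples.

\subsection{Assumptions and main results}\label{sec main}

Set
\[
D_rx=(rx^0,r^3x^1,\dots,r^{2k+1}x^k),\qquad
\|x\|=\max_j|x^j|^{1/(2j+1)},
\]
and $Q=\sum_j(2j+1)d_j$. Then $\|x-y\|$ is a distance, with balls $B_r(x)$;
we write $B_r=B_r(0)$. We regard each $\R^{d_j}$ as a subspace of $\R^N$. For
$0<R\le1$, the \emph{critical H\"older modulus} of $b$ is
\begin{equation}\label{omega}
\omega_b(R)=R^2\Lip_x(b^0)+
\sup\frac{|b^j(x,t)-b^j(y,t)|}{\|x-y\|^{2j-1}},
\end{equation}
where the supremum is over $j\ge1$, $t\in\R$ and $0<\|x-y\|\le R$ with
$x^{j-1}=y^{j-1}$.

Under (H2), $b$ is continuous in $x$ and grows at most linearly. Hence through
every point there passes at least one \emph{characteristic}, that is, a
locally Lipschitz curve $\gamma:\R\to\R^N$ with $\dot\gamma=-b(\gamma,t)$ a.e.
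A \emph{tube} of radius $r$ is a set
\[
\QQ=\QQ_r(\gamma,t_0)=\{(x,t):\ |t-t_0|<r^2,\ x\in B_r(\gamma(t))\},
\]
where $\gamma$ is a characteristic. Its \emph{coordinates} $(y,s)$ are given by
$x=\gamma(t)+D_ry$, $t=t_0+r^2s$. A \emph{test function} for $\QQ$ is a
function $\phi$ which, in these coordinates, is defined for $s$ in an interval
$J\subset(-1,1)$, is supported in $y\in B_1$, is absolutely continuous in $s$,
and satisfies
\[
\|\phi\|_*:=\sup_{s\in J}\|\phi(\cdot,s)\|_{C^2}
+\int_J\|\partial_s\phi(\cdot,s)\|_{C^1}\,ds\le1 .
\]
It need not vanish at the ends of $J$, and we extend it by zero.

\begin{definition}
For a tube $\QQ=\QQ_r(\gamma,t_0)$, put
\[
A_\QQ(t)=\fint_{B_r(\gamma(t))}A(x,t)\,dx,\qquad
\beta(\QQ)=\sup_\phi\ r^{-Q}\Big|\iint b\cdot\nabla_x\phi\,dx\,dt\Big|,
\]
the supremum being over the test functions for $\QQ$. For $z\in\R^{N+1}$, let
$\beta_m(z)$ be the supremum of $\beta(\QQ)$ over the tubes of radius $2^{-m}$
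containing $z$. We define
\[
a^\sharp(R)=\sup\fint_\QQ|A(x,t)-A_\QQ(t)|\,dx\,dt,\qquad
b^\sharp(R)^2=\sup\fint_\QQ\sum_{2^{-m}\le r}\beta_m(z)^2\,dz,
\]
where both suprema are over the tubes $\QQ$ of radius $r\le R$.
\end{definition}

Thus $\beta(\QQ)$ measures the averages of $r^2\dv b$ over $\QQ$, and
$b^\sharp$ is a Carleson norm of these averages.

For $T\in(-\infty,+\infty]$, let $S_T=\R^N\times(-\infty,T)$. We define
$W_X^{2,p}(S_T)$ as the completion of $C_0^\infty(\R^{N+1})|_{S_T}$ in the norm
\[
\|u\|_{L^p(S_T)}+\|\nabla_0u\|_{L^p(S_T)}+\|\nabla_0^2u\|_{L^p(S_T)}
+\|Yu\|_{L^p(S_T)} .
\]
Under the assumptions of the next theorem this is a subspace of $L^p(S_T)$, by
Lemma \ref{lem closable}. If $b$ is Lipschitz in $x$, Friedrichs' commutator
lemma and truncation show that it is the space defined by weak derivatives, as
in \cite{BB}.

\begin{theorem}[Global Sobolev estimates]\label{thm main}
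Assume \emph{(H1)} and \emph{(H2)}, and let $1<p<\infty$. There is $\delta>0$,
depending only on $p$, $\nu$ and the sets $\KK_j$, with the following
property. Suppose that
\begin{itemize}
\item[\textbf{(H3)}] $a^\sharp(R)+\omega_b(R)+b^\sharp(R)\le\delta$ for some
$R\in(0,1]$.
\end{itemize}
Then, for all $T\in(-\infty,+\infty]$ and $u\in W_X^{2,p}(S_T)$,
\[
\|u\|_{W_X^{2,p}(S_T)}
+\sum_{j=1}^k\big\|(-\Delta_{x^j})^{\frac1{2j+1}}u\big\|_{L^p(S_T)}
\le c\big\{\|\LL u\|_{L^p(S_T)}+\|u\|_{L^p(S_T)}\big\},
\]
where $c$ depends only on $p$, $\nu$, $R$ and the sets $\KK_j$.
\end{theorem}

The condition on $b^\sharp$ can be checked in the following cases.

\begin{proposition}\label{prop suff}
Assume \emph{(H2)}, and let $R\le1$ be a power of $2$ with $\omega_b(R)\le1$.
The following hold, with $c$ depending only on the sets $\KK_j$ and, in
\emph{(c)}, on $\eta$.
\begin{itemize}
\item[(a)] $b^\sharp(R)^2\le c\sum_{2^{-m}\le R}\omega_b(2^{-m})^2$.
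\item[(b)] $b^\sharp(R)\le cR^2\|\dv b\|_{L^\infty}$.
\item[(c)] $b^\sharp(R)^2\le c\,\omega_b(R)$, provided that for some
$\eta\in(0,1]$ and all $j\ge1$
\[
|\nabla_{j-1}b^j(x,t)-\nabla_{j-1}b^j(y,t)|\le(\|x-y\|/R)^\eta
\quad\text{whenever }\|x-y\|\le R .
\]
\end{itemize}
\end{proposition}

\begin{remark}\label{rem cases}
Suppose that $a^\sharp(0+)=0$. By (a), Theorem \ref{thm main} applies for every
$p$ as soon as
\begin{equation}\label{dini}
\int_0^1\omega_b(r)^2\,\frac{dr}r<\infty .
\end{equation}
If $b$ is Lipschitz in $x$, then $\omega_b(r)\le cr^2$. So we cover the drifts
of \cite{M} and all the hypoelliptic linear drifts of \cite{LP}, homogeneous or
not. Condition \eqref{dini} also holds for the H\"older exponents of
\cite{CM}. By (b) and (c), if $\dv b$ is bounded or the Jacobians are H\"older
continuous, it suffices that $\omega_b(0+)$ be small.

For the drift \eqref{B} we have $\omega_b=b^\sharp=0$, and each tube lies in a
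ball of comparable measure for the quasidistance of \cite{BB}. Subtracting
$A_\QQ(t)$ instead of any other function of $t$ costs at most a factor $2$.
Hence the $VMO_x$ assumption of \cite{BB} gives $a^\sharp(0+)=0$, and the
global estimates of that paper are a special case of Theorem \ref{thm main}.
\end{remark}

\begin{theorem}[Solvability]\label{thm exist}
If $\delta$ in Theorem \ref{thm main} is chosen small enough, there is
$\lambda_0>0$, depending on the same quantities as $c$, for which the following
hold.
\begin{itemize}
\item[(i)] For $\lambda\ge\lambda_0$ and $T\le+\infty$, the map
$\LL-\lambda:W_X^{2,p}(S_T)\to L^p(S_T)$ is bijective, and
\begin{equation}\label{resolvent}
\lambda\|u\|_{L^p(S_T)}+\|u\|_{W_X^{2,p}(S_T)}
\le c\|\LL u-\lambda u\|_{L^p(S_T)} .
\end{equation}
\item[(ii)] Let $0<T<\infty$, $\Omega_T=\R^N\times(0,T)$, $f\in L^p(\Omega_T)$
and $g\in W_X^{2,p}(S_T)$. There is a unique $u\in W_X^{2,p}(S_T)$ with
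$\LL u=f$ in $\Omega_T$ and $u=g$ in $S_0$. Moreover
$\|u\|_{W_X^{2,p}(S_T)}\le c(T)\{\|f\|_{L^p(\Omega_T)}+\|g\|_{W_X^{2,p}(S_T)}\}$.
\end{itemize}
\end{theorem}

Our last result shows that neither \eqref{dini} nor the convexity in (H2) can
be weakened. By a \emph{modulus} we mean a nondecreasing function
$\omega:(0,1]\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing.

\begin{theorem}[Optimality]\label{thm sharp}
Let $k\ge1$.
\begin{itemize}
\item[(i)] Let $B$ be as in \eqref{B}, let $\varepsilon>0$, and let $\omega$ be a
modulus with $\int_0^1\omega(r)^2dr/r=\infty$. There is a drift satisfying
\emph{(H2)}, with $|\nabla_{j-1}b^j-B_j|\le\varepsilon$ and $\omega_b\le\omega$,
such that \eqref{basic} fails on $C_0^\infty(\R^{N+1})$ for every
$p\in(1,\infty)$ and every $A$ satisfying \emph{(H1)}.
\item[(ii)] For $1\le j\le k$, let $\KK_j$ be a nonempty compact set of
$d_j\times d_{j-1}$ matrices of rank $d_j$. Suppose that the convex hull of one
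of these sets contains a matrix of lower rank. There is a drift $b^0=0$,
$b^j=B_j(t)x^{j-1}$, with $B_j(t)\in\KK_j$, such that \eqref{basic} fails on
$C_0^\infty(\R^{N+1})$ for $A=I$ and every $p\in(1,\infty)$.
\end{itemize}
\end{theorem}

Since (i) allows $\omega(0+)=0$, the term $b^\sharp$ cannot be dropped from
(H3). We do not claim that its smallness is necessary for an individual drift.

\subsection{Tools from real analysis}\label{sec tools}

The three moduli in (H3) are nondecreasing, so we may take $R$ to be a power of
$2$. The change of variables $(x,t)\mapsto(D_Rx,R^2t)$ preserves $\nu$ and
$\KK_j$. Therefore, up to the end of Section \ref{sec exist}, \emph{we assume
$R=1$ and $\delta\le1$}, and $c$ denotes constants depending only on
$p,\nu,\KK_j$. In this subsection the only part of (H3) we use is
$\omega_b(1)\le\delta$.

Fix an even $\chi\in C_0^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$, and let
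$\varrho(y)=(1+\|y\|)^{-Q-1}$. We write $\chi_m=2^{mQ}\chi(D_{2^m}\cdot)$, and
similarly $\varrho_m$, and we set $b_m=\chi_m*b$. Convolutions act on $x$ only.

Cutting a segment into at most $1+|y|$ equal parts, we get, for $0<r\le1$ and
$0\le j\le k$,
\begin{equation}\label{incr}
|b^j(x+D_ry,t)-b^j(x,t)|\le r^{|2j-1|}\big\{c|y^{j-1}|+\delta(1+|y|)\big\},
\end{equation}
where $y^{-1}=0$.

\begin{lemma}\label{lem div}
Let $r\le1$, and let $\zeta$ be Lipschitz and rapidly decreasing together with
its gradient. Then
\[
\Big|\int b(x,t)\cdot\nabla\zeta\,dx\Big|
\le c\,\omega_b(r)\,r^{-2}\int\big(|\zeta|+|D_r\nabla\zeta|\big)dx .
\]
\end{lemma}

\begin{proof}
Mollify $b^j$ in the variable $x^j$ alone, at scale $r^{2j+1}$. The error is at
most $\omega_b(r)r^{2j-1}$, and the $x^j$-gradient of the mollified field is at
most $c\,\omega_b(r)r^{-2}$. Integrate by parts in the term containing the
mollified field.
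\end{proof}

In the coordinates of a tube of radius $r\le1$, \eqref{incr} shows that every
characteristic satisfies $|dy/ds|\le c(1+|y|)$. So does every characteristic of
$b_m$, if $2^{-m}\le r$. By Gronwall's lemma there is an integer $\kappa\ge2$
such that
\begin{equation}\label{kappa}
\begin{gathered}
\text{any such curve which meets }\{\|y\|\le2,\ |s|\le2\}\\
\text{satisfies }\|y\|<2^\kappa-2\text{ for }|s|\le3 .
\end{gathered}
\end{equation}
In particular, a tube of radius at most $r$ which meets $\QQ_r(\gamma,t_0)$ lies
in $\QQ_{2^\kappa r}(\gamma,t_0)$. By Vitali's argument, the uncentered maximal
operator $\mathcal M$ over tubes of radius at most $1$ is bounded on
$L^p(\R^{N+1})$. The maximal operator $M$ over the balls $B_r(x)$, acting at
fixed $t$, is bounded on $L^p$ and on $L^p(\ell^2)$ (the Fefferman-Stein
inequality, see \cite[Ch.~II]{St}).

Let $\VV_n(z)$ be the union of the tubes of radius $2^{-n}$ containing $z$, and
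set
\[
\AV_nf(z)=2^{n(Q+2)}\int_{\VV_n(z)}f .
\]
The operators $\AV_n$, $n\ge\kappa$, are positive, symmetric and dominated by
$c\mathcal M$. Consequently, for any indices $n_i\ge\kappa$,
\begin{equation}\label{vector}
\|(\AV_{n_i}f_i)\|_{L^p(\ell^\sigma)}\le c\|(f_i)\|_{L^p(\ell^\sigma)},
\qquad 1<p<\infty,\quad 1\le\sigma\le\infty .
\end{equation}
Indeed, $\sigma=\infty$ is the maximal theorem, $\sigma=1$ is its dual, and the
other cases follow by interpolation. The same holds for the convolutions with
$\varrho_{n_i}$, $n_i\ge0$, which are dominated by $cM$.

Let $I=\sum_{m\ge0}\Delta_m$ be a Littlewood-Paley decomposition in $x$ adapted
to the dilations $D_r$, with even nonnegative symbols in $C_0^\infty$. For
$m\ge1$ the kernel of $\Delta_m$ is $\psi_m=2^{mQ}\psi(D_{2^m}\cdot)$, where
$\hat\psi$ vanishes near the origin. We use the Littlewood-Paley inequality
$\|(\Delta_mg)\|_{L^p(\ell^2)}\le c\|g\|_{L^p}$. For a fixed $T$ we write
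\[
\|u\|_p=\|u\|_{L^p(S_T)},\qquad
\NN(u)=\|(4^m\Delta_mu)_{m\ge0}\|_{L^p(S_T;\ell^2)} .
\]
By duality, $\|\sum4^m\Delta_mu\|_p\le c\NN(u)$. The symbol of
$\sum4^m\Delta_m$ is comparable to $(1+\|\xi\|)^2$, and Marcinkiewicz's
multiplier theorem gives
\begin{equation}\label{mult}
\|u\|_p+\|\nabla_0u\|_p+\|\nabla_0^2u\|_p
+\sum_j\big\|(-\Delta_{x^j})^{\frac1{2j+1}}u\big\|_p\le c\NN(u).
\end{equation}
Put $\partial_{(m)}=D_{2^{-m}}\nabla$ and
\[
U_m=U_m[u]=4^m\varrho_m*|\Delta_mu|,\qquad
\widehat U_n=\sum_{m\ge0}2^{-|m-n|}MU_m .
\]
Then $\|(\widehat U_n)\|_{L^p(S_T;\ell^2)}\le c\NN(u)$. Since $\Delta_mu$ is
reproduced by convolution with a dilated Schwartz function,
\begin{equation}\label{peetre}
4^m|\partial_{(m)}^i\Delta_mu(x+h)|\le c_i(1+2^m\|h\|)^{Q+1}U_m(x),
\qquad i\ge0 .
\end{equation}

Let $W(y)=(1+\|y\|)^{-2Q-2k-6}$. We use two classes of functions on $\R^N$:
\begin{align*}
\TT&=\Big\{\phi:\ |\phi|+|\nabla\phi|\le W,\ \int\phi=0\Big\},\\
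\TT'&=\Big\{\phi:\ |\phi|\le W,\ \int\phi(y)P(y^0)\,dy=0
\text{ for all polynomials }P\text{ of degree}\le2\Big\}.
\end{align*}
Up to constant factors, both are invariant under bounded translations. Set
\[
[g,\phi]_{n,x}=\int g(x+D_{2^{-n}}y)\phi(y)\,dy,\qquad
\alpha_n(g)(x)=\sup_{\phi\in\TT}|[g,\phi]_{n,x}| .
\]
Part (i) below is an anisotropic form of the theorem of \cite{W}.

\begin{lemma}\label{lem LP}
\emph{(i)} $\|(\alpha_n(g))_{n\ge0}\|_{L^p(\R^N;\ell^2)}\le c\|g\|_{L^p(\R^N)}$
for $1<p<\infty$.

\emph{(ii)} $4^n|[u,\phi]_{n,x}|\le c\widehat U_n(x)$ for $\phi\in\TT'$.
\end{lemma}

\begin{proof}
(i) It suffices to bound $|[\Delta_mg,\phi]_{n,x}|$ by
$c2^{-|m-n|}M(\varrho_m*|\Delta_mg|)(x)$. For $m\le n$, subtract
$\Delta_mg(x)$ and use \eqref{peetre} with $i=1$. For $m>n$, the spectrum of
$\Delta_mg$ avoids the origin. Hence $\Delta_mg=\partial_{(m)}\cdot G$ with
$|G|\le c\varrho_m*|\Delta_mg|$, and we integrate by parts.

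(ii) For $m\ge n$ we have $4^n|[\Delta_mu,\phi]_{n,x}|\le c4^{n-m}MU_m(x)$. For
$m<n$, subtract from $\Delta_mu(x+D_{2^{-n}}y)$ its second order Taylor
polynomial in $y^0$ at $y=0$. By \eqref{peetre}, the remainder is at most
$c4^{-m}8^{m-n}(1+\|y\|)^{Q+2k+4}U_m(x)$. This contributes $c2^{m-n}U_m(x)$.
\end{proof}

Finally, $\DD$ will denote the functions $u(x,t)$ which vanish for large $|t|$
and for which $t\mapsto u(\cdot,t)$ is Lipschitz in every Schwartz seminorm.

\section{Model operators with coefficients $a_{ij}(t)$}\label{sec model}

A \emph{model operator} is an operator
\[
\overline\LL=\overline A(s):\nabla_0^2+\sum_{j=1}^kF^j(y^{j-1},s)\cdot\nabla_j
-\partial_s ,
\]
measurable in $s$, where $\overline A$ satisfies (H1), $F^j$ is Lipschitz in
$y^{j-1}$, $F^j(0,s)=0$ and $\nabla F^j\in\KK_j$. Its drift is divergence free.
The class of model operators is invariant under time translations and under
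$(y,s)\mapsto(D_ry,r^2s)$. The following formula will replace the fundamental
solution. What matters in it is that $9/4>2$.

\begin{theorem}\label{thm repr}
For every model operator and every $l\ge1$ there are measurable functions
$\Gamma,\Gamma'$ on $\R^N\times(-1,0)$, with $\Gamma(\cdot,s)\in\TT$ and
$\Gamma'(\cdot,s)\in\TT'$ for a.e.\ $s$, such that
\[
\Delta_lu(0,0)=c\,2^{-9l/4}\iint\Gamma'u\,dy\,ds
+c_l\iint\Gamma\,\overline\LL u\,dy\,ds\qquad\text{for all }u\in\DD .
\]
Here $c$ depends only on $\nu$ and the sets $\KK_j$, while $c_l$ also depends on
$l$.
\end{theorem}

\subsection{Gradient bounds}

\begin{lemma}\label{lem feedback}
There is a Lipschitz map $H:\R^N\to\R^q$, with $H(0)=0$, such that for all
measurable $M_j(\tau)\in\KK_j$ the solutions of
\[
\dot\xi^0=H(\xi),\qquad \dot\xi^j=M_j(\tau)\xi^{j-1}\quad(1\le j\le k)
\]
satisfy $|\xi(\tau)|\le ce^{-\tau}|\xi(0)|$ for $\tau\ge0$.
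\end{lemma}

\begin{proof}
For a unit vector $\eta\in\R^{d_j}$, the compact convex set
$\{M^T\eta:M\in\KK_j\}$ does not contain $0$. So there is a vector $e$ with
$Me\cdot\eta>1$ for all $M\in\KK_j$, and the same $e$ works near $\eta$. A
partition of unity on the sphere and a homogeneous extension give a Lipschitz
map $\Theta_j:\R^{d_j}\to\R^{d_{j-1}}$ with $\Theta_j(0)=0$ and
$M\Theta_j(\eta)\cdot\eta\ge|\eta|^2$ for all $M\in\KK_j$ and all $\eta$.

For numbers $\lambda_0,\dots,\lambda_k>0$, define
\[
\zeta^k=\xi^k,\qquad \zeta^{j-1}=\xi^{j-1}+\lambda_j\Theta_j(\zeta^j),\qquad
H(\xi)=-\lambda_0\zeta^0 .
\]
The map $\xi\mapsto\zeta$ is bi-Lipschitz and fixes $0$. We have
$\dot\xi^j=M_j(\zeta^{j-1}-\lambda_j\Theta_j(\zeta^j))$ for $j\ge1$. Moreover
$\dot\zeta^k=\dot\xi^k$ and
$|\dot\zeta^j-\dot\xi^j|\le c\lambda_{j+1}|\dot\zeta^{j+1}|$ for $j<k$. By
downward induction, $|\dot\zeta^j-\dot\xi^j|\le C_j|\zeta|$, where $C_j$ does not
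depend on $\lambda_0,\dots,\lambda_j$. After enlarging $C_j$,
\[
\zeta\cdot\dot\zeta\le\sum_j\big(-\lambda_j|\zeta^j|^2+C_j|\zeta^j||\zeta|\big)
\le|\zeta|^2+\sum_j\big(\tfrac{k+1}4C_j^2-\lambda_j\big)|\zeta^j|^2 .
\]
Choose $\lambda_j=2+\frac{k+1}4C_j^2$ successively for $j=k,\dots,0$. Then
$\zeta\cdot\dot\zeta\le-|\zeta|^2$.
\end{proof}

Suppose for now that the coefficients of $\overline\LL$ are smooth, and that the
$y$-derivatives of $F$ of positive order are bounded. For $g\in C_b^\infty$, the
solution of $\overline\LL w=0$ with $w(\cdot,s)=g$ is
$w(y,t)=P_{t,s}g(y)=\E g(X_{t-s})$. Here $X_0=y$ and
\[
dX^0=\big(2\overline A(t-\tau)\big)^{1/2}d\mathsf B_\tau,\qquad
dX^j=F^j(X^{j-1},t-\tau)\,d\tau,
\]
with $\mathsf B$ a Brownian motion in $\R^q$. The map $y\mapsto X_\tau(y)$
preserves Lebesgue measure. So $P_{t,s}$ is a contraction in $L^1$ and in
$L^\infty$, and it preserves $C_b^\infty$.

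\begin{lemma}\label{lem smooth}
Let $\tau=t-s>0$, and let $[\,\cdot\,]_{1/2}$ be the H\"older seminorm in $y^0$,
taken uniformly in the other variables. Then
\begin{align}
\|D_{\sqrt\tau}\nabla P_{t,s}g\|_\infty&\le c\|g\|_\infty,\label{grad}\\
\|P_{t,s}g\|_\infty&\le c\tau^{-Q/2}\|g\|_{L^1},\label{ultra}\\
[\nabla_0^2P_{t,s}g]_{1/2}&\le c\tau^{-5/4}\|g\|_\infty .\label{hess}
\end{align}
The constants do not depend on the smoothness of the coefficients.
\end{lemma}

\begin{proof}
Let $X'$ start at $y'$ and solve the same system as $X$, with the additional
drift $H(X'-X)$ in the block $0$. By convexity of $\KK_j$, the difference
$\xi=X'-X$ solves a system as in Lemma \ref{lem feedback}. Hence, on every path,
$|\xi_\tau|\le ce^{-\tau}|y-y'|$ and $\int|H(\xi)|^2\le c|y-y'|^2$. Girsanov's
theorem gives $P_{t,s}g(y')=\E[Gg(X'_\tau)]$, for a density $G$ with $\E G=1$ and
$\E G^2\le\exp(c|y-y'|^2)$. Therefore
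\[
|P_{t,s}g(y')-P_{t,s}g(y)|\le\big(e^{c|y-y'|^2}-1\big)^{1/2}\|g\|_\infty
+ce^{-\tau}|y-y'|\,\|\nabla g\|_\infty .
\]
Let $y'\to y$ and rescale. For every $r>0$ we get
\[
\|D_r\nabla P_{t,s}g\|_\infty\le c\|g\|_\infty
+ce^{-\tau/r^2}\|D_r\nabla g\|_\infty .
\]
Put $w(\tau)=P_{s+\tau,s}g$ and $f(\tau)=\|D_{\sqrt{\tau/L}}\nabla w(\tau)\|_\infty$.
The last inequality, used between the times $s+\tau/2$ and $s+\tau$, gives
$f(\tau)\le c\|g\|_\infty+ce^{-L/2}f(\tau/2)$. Since $f$ is bounded near $0$, a
large $L$ yields \eqref{grad}.

Next compare $w(\tau)$ with its averages over balls of radius
$\varepsilon\sqrt\tau$, $\varepsilon<1$. By \eqref{grad},
\[
\|w(\tau)\|_\infty\le c\varepsilon^{-Q}\tau^{-Q/2}\|g\|_{L^1}
+c\varepsilon\|w(\tau/2)\|_\infty .
\]
Multiplying by $\tau^{Q/2}$ and iterating, with $\varepsilon$ small, we get
\eqref{ultra}.

For \eqref{hess} we may take $s=0$, $t=1$ and $\|g\|_\infty\le1$. Differentiating
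the equation gives
\[
\nabla_0w(1)=P_{1,1/2}\nabla_0w(\tfrac12)
+\int_{1/2}^1P_{1,\sigma}\big[(\nabla F^1)^T\nabla_1w\big](\sigma)\,d\sigma .
\]
By \eqref{grad}, the functions to which $P$ is applied are bounded by $c$, and
$\nabla_0P_{1,\sigma}$ has norm at most $c(1-\sigma)^{-1/2}$ on $L^\infty$. So
$|\nabla_0^2w(1)|\le c$. By scaling, $\nabla_0^2P_{1,\sigma}$ has norm at most
$c(1-\sigma)^{-1}$. By interpolation,
$[\nabla_0P_{1,\sigma}h]_{1/2}\le c(1-\sigma)^{-3/4}\|h\|_\infty$. This is
integrable in $\sigma$, so the same formula gives \eqref{hess}.
\end{proof}

\subsection{The representation formula}

\begin{proof}[Proof of Theorem \ref{thm repr}]
The conditions on $\Gamma$ and $\Gamma'$ are stable under weak-$*$ limits.
Mollifying the coefficients, and subtracting from $F$ its value at $y=0$, we may
thus assume that we are in the smooth case.

Let $\phi(y,s)$, $-1\le s\le0$, solve the adjoint equation with
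$\phi(\cdot,0)=\psi_l$. After time reversal this is a model equation, for the
sets $-\KK_j$. So Lemma \ref{lem smooth} applies to it, and
$\phi(y,-\tau)=\E\psi_l(X_\tau(y))$ for the corresponding process $X$. For
$\sigma\in[-1,0]$,
\[
\Delta_lu(0,0)=\int(\phi u)(y,\sigma)\,dy
-\int_\sigma^0\!\!\int\phi\,\overline\LL u\,dy\,ds .
\]
We average over $\sigma\in(-1,-\frac12)$. It remains to prove that
$\phi(\cdot,s)\in c_l\TT$ for all $s$, and that
$\phi(\cdot,s)\in c2^{-9l/4}\TT'$ for $s\le-\frac12$.

For $\tau\le1$, the map $y\mapsto X_\tau(y)$ is bi-Lipschitz with a
deterministic constant, and $X_\tau(0)$ has bounded moments of every order. In
particular $1+|y|\le c(1+|X_\tau(y)|)(1+|X_\tau(0)|)$. Since the map also
preserves measure, for every $n$ we obtain
\begin{equation}\label{decay}
|\phi|+|\nabla\phi|\le c_{l,n}(1+|y|)^{-n},\qquad
\int(1+|y|)^n|\phi(y,s)|\,dy\le c_n ,
\end{equation}
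with $c_n$ independent of $l$. The block $0$ of $X_\tau(y)$ is a random
translate of $y^0$, and all moments of $\psi_l$ vanish. Hence $\phi(\cdot,s)$ is
orthogonal to all polynomials in $y^0$. This proves the first claim and the
orthogonality in the second.

Let $|g|\le1$ and $w=P_{0,-1/4}g$. By \eqref{grad} and \eqref{hess}, $w$ differs
from a quadratic polynomial in $y^0$ by at most
$c|y^0|^{5/2}+c\sum_{j\ge1}|y^j|$. Thus
\[
\Big|\int\phi(\cdot,-\tfrac14)g\Big|=\Big|\int\psi_lw\Big|\le c2^{-5l/2},
\]
that is, $\|\phi(\cdot,-\frac14)\|_{L^1}\le c2^{-5l/2}$. Now \eqref{ultra} and
\eqref{grad}, for the adjoint equation, give $|\phi|+|\nabla\phi|\le c2^{-5l/2}$
for $s\le-\frac12$.

For these $s$, it follows that $|\phi(\cdot,s)|\ge|\phi(y,s)|/2$ on a Euclidean
ball about $y$ of radius $|\phi(y,s)|/c\le1$. The second bound in \eqref{decay}
then gives $|\phi(y,s)|^{N+1}\le c_n(1+|y|)^{-n}$. For large $n$ this implies
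$|\phi|\le cW^{10}$. Hence
\[
|\phi|\le(c2^{-5l/2})^{9/10}(cW^{10})^{1/10}\le c2^{-9l/4}W .\qedhere
\]
\end{proof}

\section{Operators with coefficients depending on $(x,t)$}\label{sec xt}

\subsection{Freezing the drift and the coefficients}

For $u\in\DD$ we define the \emph{resonant term} $\pi(u)=\sum_{m\ge0}\pi_m(u)$ by
\[
\pi_m(u)(x,t)=\int b(x',t)\cdot\nabla_{x'}
\big[\chi_m(x-x')\Delta_mu(x',t)\big]dx' .
\]
In other words, $\pi_m(u)=-\chi_m*(\Delta_mu\,\dv b)$. By Lemma \ref{lem div} and
\eqref{peetre},
\begin{equation}\label{pi}
|\partial_{(m)}^i\pi_m(u)(x+h,t)|\le c_i\,\delta\,(1+2^m\|h\|)^{Q+1}U_m(x,t).
\end{equation}
This does not bound $\pi(u)$ by $\NN(u)$, which controls $(U_m)$ only in
$\ell^2$. The other errors caused by freezing are handled by the next two
lemmas.

\begin{lemma}\label{lem para}
Fix $(x,t)$, $n\ge0$ and $r=2^{-n}$. Let $\bar b$ be a Lipschitz, divergence free
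field on $\R^N$, and let $e=b(\cdot,t)-\bar b$. Suppose that, for some
$\theta\ge\delta$,
\[
|e^j(x+D_ry)|\le\theta\,r^{|2j-1|}(1+|y|)\qquad(0\le j\le k,\ y\in\R^N).
\]
Then $\alpha_n(e\cdot\nabla u-\pi(u))(x,t)\le c\,\theta\,\widehat U_n(x,t)$ for
$u\in\DD$.
\end{lemma}

\begin{proof}
We omit $t$. Let $\phi\in\TT$ and
$I_m=[e\cdot\nabla\Delta_mu-\pi_m(u),\phi]_{n,x}$.

Let $m<n$. By \eqref{peetre} and \eqref{pi}, both
$|e\cdot\nabla\Delta_mu|(x+D_ry)$ and $|\pi_m(u)(x+D_ry)-\pi_m(u)(x)|$ are at most
\[
c\,\theta\,2^{m-n}(1+|y|)(1+\|y\|)^{Q+1}U_m(x).
\]
Since $\int\phi=0$, we get $|I_m|\le c\theta2^{m-n}U_m(x)$.

Let $m\ge n$. Put $\varphi=r^{-Q}\phi(D_{1/r}(\cdot-x))$ and
$\zeta=\varphi-\chi_m*\varphi$. As $\dv\bar b=0$,
\[
I_m=\int b\cdot\nabla(\zeta\Delta_mu)-\int\Delta_mu\;e\cdot\nabla\varphi .
\]
We have $|\zeta|+|\partial_{(m)}\zeta|\le c2^{n-m}\varrho_n(\cdot-x)$ and
$|e\cdot\nabla\varphi|\le c\theta4^n\varrho_n(\cdot-x)$. Lemma \ref{lem div} at scale
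$2^{-m}$ and \eqref{peetre} give $|I_m|\le c\theta2^{n-m}MU_m(x)$. Now sum over $m$.
\end{proof}

\begin{lemma}\label{lem comm}
For a matrix function $G\in L^p(\R^{N+1})$, set
\[
h_n(x,t)=\alpha_n\big((A(\cdot,t)-A(x,t)):G(\cdot,t)\big)(x).
\]
For every $\varepsilon>0$ there are $n_1\ge\kappa$ and $\delta_1>0$, depending
only on $\varepsilon,p,\nu,\KK_j$, such that $\delta\le\delta_1$ implies
$\|(\AV_nh_n)_{n\ge n_1}\|_{L^p(\ell^2)}\le\varepsilon\|G\|_{L^p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem LP}(i), $\|(h_n)\|_{L^p(\ell^2)}\le c\|G\|_{L^p}$. Fix $\sigma>1$
with $\sigma^2<\min(p,2)$, and put
\[
g_n=\Big(\sum_{i\ge n}h_i^2\Big)^{1/2},\qquad
G^*=\big(\mathcal M((MG)^{\sigma^2})\big)^{1/\sigma^2}.
\]
Then $\|G^*\|_{L^p}\le c\|G\|_{L^p}$.

Let $K\ge2$, choose $n_1$ with $K2^{\kappa-n_1}\le1$, and let $n\ge n_1$. Let $\QQ$
be a tube of radius $2^{\kappa-n}$, and $\QQ'$ the concentric tube with $K$ times
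this radius. Write $G'=G1_{\QQ'}$. On $\QQ$, for $i\ge n$, the decay of $W$ gives
\[
h_i\le\alpha_i\big((A-A_{\QQ'}):G'\big)+c|A-A_{\QQ'}|\,\alpha_i(G')
+cK^{-1}2^{n-i}MG .
\]
We apply Lemma \ref{lem LP}(i) in $L^\sigma$ and H\"older's inequality. Since $A$
is bounded and $a^\sharp(1)\le\delta$, we find
\[
\fint_\QQ g_n\le\big(c_K\delta^{1/(\sigma\sigma')}+cK^{-1}\big)\inf_\QQ G^*
=:\mu^2\inf_\QQ G^* .
\]
Let $E_n=\{g_n>\mu G^*\}$. By Chebyshev's inequality, $|E_n\cap\QQ|\le\mu|\QQ|$.
Every $\VV_n(z)$ lies in such a tube $\QQ$, so $\AV_n1_{E_n}\le c\mu$. Therefore
\[
\AV_nh_n\le\AV_n(h_n1_{E_n^c})+(c\mu)^{1/\sigma'}(\AV_nh_n^\sigma)^{1/\sigma}.
\]
At each point, considering the first $n\ge n_1$ for which the point is not in
$E_n$, we see that $\sum_{n\ge n_1}h_n^21_{E_n^c}\le(\mu G^*)^2$. Now use
\eqref{vector} in $L^p(\ell^2)$ and in $L^{p/\sigma}(\ell^{2/\sigma})$. The norm to
be estimated is at most $c(\mu+\mu^{1/\sigma'})\|G\|_{L^p}$. Choose first $K$ and
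then $\delta_1$.
\end{proof}

\subsection{The estimate modulo the resonant term}

From now on $U_m$, $\widehat U_n$ and the functions $\alpha_n(\cdot)$ are set equal
to zero for $t\ge T$.

\begin{proposition}\label{prop A}
If $\delta$ is small enough, then for all $w\in\DD$
\[
\NN(w)\le c\big\{\|\LL w-\pi(w)\|_p+\|w\|_p\big\}.
\]
\end{proposition}

\begin{proof}
Fix $z_0=(x_0,t_0)\in S_T$, a characteristic $\gamma$ through $z_0$, a radius
$r=2^{-n}$ and a point $y_*\in B_1$. Put $\xi(t)=\gamma(t)+D_ry_*$, and define
\begin{gather*}
\overline A(t)=A(\xi(t),t),\qquad \bar b^0(t)=b^0(\gamma(t),t),\\
\bar b^j(x,t)=b^j(x^{j-1},\gamma^j(t),\dots,\gamma^k(t),t)\quad(j\ge1).
\end{gather*}
Let $\LL_0=\overline A:\nabla_0^2+\bar b\cdot\nabla-\partial_t$. In the coordinates of
$\QQ_r(\gamma,t_0)$, the operator $r^2\LL_0$ is a model operator, with
$F^j=r^{1-2j}(\bar b^j-b^j(\gamma(t),t))$. Theorem \ref{thm repr} and Lemma
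\ref{lem LP}(ii) give
\[
4^{n+l}|\Delta_{n+l}w(z_0)|\le\fint_{t_0-r^2}^{t_0}
\big\{c2^{-l/4}\widehat U_n[w]+c_l\,\alpha_n(\LL_0w)\big\}(\xi(t),t)\,dt .
\]
We write
\[
\LL_0w=\big(\LL w-\pi(w)\big)-\big((b-\bar b)\cdot\nabla w-\pi(w)\big)
-(A-\overline A):\nabla_0^2w .
\]
By \eqref{incr}, Lemma \ref{lem para} applies to the second term at the point
$(\xi(t),t)$, with $\theta=c\delta$. The third term produces $h_n(\xi(t),t)$, where
$G=1_{S_T}\nabla_0^2w$. As $y_*$ and $t$ vary, the point $(\xi(t),t)$ fills the lower
half of $\QQ_r(\gamma,t_0)$. Averaging over $y_*$, we obtain on $S_T$
\[
4^{n+l}|\Delta_{n+l}w|\le\AV_n\Big[(c2^{-l/4}+c_l\delta)\widehat U_n[w]
+c_l\,\alpha_n(\LL w-\pi(w))+c_lh_n\Big].
\]
Take the $L^p(S_T;\ell^2)$ norm over $n\ge n_1$, and use \eqref{vector}, Lemma
\ref{lem LP}(i), Lemma \ref{lem comm} and \eqref{mult}. The finitely many remaining
frequencies are bounded by $\|w\|_p$. Thus
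\[
\NN(w)\le\big(c2^{-l/4}+c_l(\delta+\varepsilon)\big)\NN(w)
+c_l\|\LL w-\pi(w)\|_p+c4^{n_1+l}\|w\|_p .
\]
Since $\NN(w)<\infty$, we conclude by choosing $l$, then $\varepsilon$, then
$\delta$.
\end{proof}

\subsection{The corrector and the $L^p$ estimates}

The assumption on $b^\sharp$ enters the proof only through the next result.

\begin{proposition}\label{prop B}
If $\delta$ is small enough, then for every $u\in\DD$ there is $v\in\DD$ with
\[
\NN(v)+\|Yv+\pi(u-v)\|_p\le c\,\delta\big\{\NN(u)+\|Yu\|_p\big\}.
\]
\end{proposition}

\begin{proof}
\emph{Step I: construction.} Let $m\ge2\kappa$ and $r=2^{-m}$. Let
$\Phi_{\tau,t}(x)$ be the position at time $\tau$ of the characteristic of $b_m$
through $(x,t)$. For $f\in\DD$, put
\begin{align*}
C_mf(x,t)&=\int_{t-r^2}^t\Big(1-\frac{t-\tau}{r^2}\Big)
\pi_m(f)(\Phi_{\tau,t}(x),\tau)\,d\tau,\\
\bar\pi_mf(x,t)&=\fint_{t-r^2}^t\pi_m(f)(\Phi_{\tau,t}(x),\tau)\,d\tau,
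\end{align*}
and
\[
Z_m(f)=|\bar\pi_mf|+4^m\sum_{i\le3}|\partial_{(m)}^iC_mf|,\qquad
Z(f)=\Big\|\sum_{m\ge2\kappa}Z_m(f)\Big\|_p .
\]
We have $(\partial_t-b_m\cdot\nabla)C_mf=\pi_m(f)-\bar\pi_mf$. Hence, by \eqref{incr},
\begin{equation}\label{YC}
|YC_mf+\pi_m(f)|=|\bar\pi_mf+(b-b_m)\cdot\nabla C_mf|\le cZ_m(f).
\end{equation}
Define $v=\sum_{m\ge2\kappa}C_mu$ and $w=u-v$. Each Schwartz seminorm of
$\pi_m(u)(\cdot,t)$ decays faster than any power of $2^{-m}$, while each derivative
of $\Phi$ grows at most like a power of $2^m$. So $v,w\in\DD$ and $Z(u)<\infty$.

For $m\ge n$ we have $4^n|\Delta_nC_mu|\le c4^{n-m}\varrho_n*Z_m(u)$. For $m<n$ we use
$|\Delta_ng|\le c\varrho_n*|\partial_{(n)}^3g|$, which holds because $\hat\psi$
vanishes near $0$. It gives $4^n|\Delta_nC_mu|\le c2^{m-n}\varrho_n*Z_m(u)$. By
\eqref{vector} for convolutions, with $\sigma=1$,
\begin{equation}\label{l1}
\NN(v)+\Big\|\sum_nU_n[v]\Big\|_p\le cZ(u).
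\end{equation}
In particular $\|\pi(v)\|_p\le cZ(u)$, by \eqref{pi}. Using also \eqref{YC}, and
\eqref{pi} for the terms with $m<2\kappa$, we get
\begin{equation}\label{err}
\|Yv+\pi(w)\|_p\le cZ(u)+c\delta\|u\|_p .
\end{equation}
It remains to show that $Z(u)\le c\delta\{\NN(u)+\|Yu\|_p\}$. We estimate $Z(v)$ and
$Z(w)$ separately.

\emph{Step II: the bound for $v$.} Fix $z_0=(x_0,t_0)\in S_T$ and a characteristic
$\gamma$ of $b$ through $z_0$, and use the coordinates $(y,s)$ of $\QQ_r(\gamma,t_0)$.
By \eqref{incr}, the field generating $\Phi$ is bounded there by $c(1+|y|)$, and its
$y$-derivatives of each positive order are bounded. Insert the definition of
$\pi_m$ and differentiate under the integral sign. Each component of
$\bar\pi_mf(z_0)$ and of $4^m\partial_{(m)}^iC_mf(z_0)$ takes the form
\begin{equation}\label{pairing}
r^{-Q}\int_{t_0-r^2}^{t_0}\!\int b\cdot\nabla_x\big(\zeta\,4^m\Delta_mf\big)\,dx\,dt .
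\end{equation}
Here $\zeta$ does not depend on $f$, and $\zeta$, $\partial_s\zeta$ are bounded by $c$
in $C^2_y$. By \eqref{kappa}, $\zeta$ is supported in $\|y\|<2^\kappa$.

Apply Lemma \ref{lem div} and \eqref{peetre}, and average the base point of
\eqref{peetre} over $B_r(\gamma(t))$. This gives $Z_m(f)\le c\delta\AV_mU_m[f]$ on
$S_T$. By \eqref{vector} and \eqref{l1},
\begin{equation}\label{Zv}
Z(v)\le c\delta Z(u).
\end{equation}

\emph{Step III: the bound for $w$.} Let $e=b-b(\gamma(t),t)$. In the same
coordinates,
\[
\partial_s(4^m\Delta_mw)=\Delta_m\big(e\cdot\nabla w-\pi(w)\big)
-\Delta_m\big(Yw-\pi(w)\big).
\]
Put $F_m=\widehat U_m[w]+\alpha_m(Yw-\pi(w))$. Bounded translates of $\psi$ and of its
derivatives are constant multiples of elements of $\TT$. So, by \eqref{peetre} and
Lemma \ref{lem para} with $\theta=c$, the $C^2_y(B_{2^\kappa})$ norms of $4^m\Delta_mw$
and $\partial_s(4^m\Delta_mw)$ at time $t$ are at most $cF_m(x,t)$, for every
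$x\in B_r(\gamma(t))$. Integrating in time, we find
$\|\zeta\,4^m\Delta_mw\|_*\le c\AV_mF_m(z_0)$. With $\QQ'=\QQ_{2^\kappa r}(\gamma,t_0)$,
formula \eqref{pairing} yields
\[
Z_m(w)(z_0)\le c\,\beta(\QQ')\,\AV_mF_m(z_0).
\]
If $z\in\VV_m(z_0)$, then $\VV_m(z_0)\subset\QQ'\subset\VV_{m-\kappa}(z)$. Therefore
\begin{equation}\label{Zw point}
Z_m(w)(z_0)\le c\,\beta_{m-\kappa}(z)\,\AV_{m-\kappa}F_m(z)
\qquad\text{for all }z\in\VV_m(z_0).
\end{equation}

Let $c_1=2^{\kappa(Q+2)+1}$ and $E_m=\{\sum_{i\ge m-\kappa}\beta_i^2\le c_1\delta^2\}$.
Since $b^\sharp(1)\le\delta$, the set $E_m$ fills at least half of every tube of
radius $2^{-m}$. Averaging \eqref{Zw point} over $E_m\cap\VV_m(z_0)$ gives
\[
Z_m(w)\le c\,\AV_m\big(1_{E_m}\beta_{m-\kappa}\,\AV_{m-\kappa}F_m\big)
\qquad\text{on }S_T .
\]
Moreover $\sum_m1_{E_m}\beta_{m-\kappa}^2\le c_1\delta^2$ everywhere. We use
\eqref{vector} with $\sigma=1$, then the Cauchy-Schwarz inequality in $m$, then
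\eqref{vector} with $\sigma=2$. The result is
\begin{align*}
Z(w)&\le c\delta\|(F_m)\|_{L^p(\ell^2)}\le c\delta\big\{\NN(w)+\|Yw-\pi(w)\|_p\big\}\\
&\le c\delta\big\{\NN(u)+\|Yu\|_p+Z(u)\big\},
\end{align*}
where the last step follows from \eqref{l1} and \eqref{err}. Finally
$Z(u)\le Z(v)+Z(w)$. By \eqref{Zv}, the terms $c\delta Z(u)$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $u\in C_0^\infty(\R^{N+1})$, take $v$ from Proposition \ref{prop B}, and put
$w=u-v$. Then
\[
\LL w-\pi(w)=\LL u-A:\nabla_0^2v-\big(Yv+\pi(w)\big).
\]
Propositions \ref{prop A} and \ref{prop B}, together with \eqref{mult}, give
\[
\NN(u)\le\NN(w)+\NN(v)\le c\big\{\|\LL u\|_p+\|u\|_p\big\}
+c\delta\big\{\NN(u)+\|Yu\|_p\big\}.
\]
Also $\|Yu\|_p\le\|\LL u\|_p+c\NN(u)$. So, for small $\delta$,
\begin{equation}\label{Nest}
\NN(u)+\|Yu\|_p\le c\big\{\|\LL u\|_p+\|u\|_p\big\}.
\end{equation}
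The theorem follows from \eqref{mult} and density.
\end{proof}

The next lemma shows that $W_X^{2,p}(S_T)$ is a space of functions. It does not
use (H3), and it will also serve for the counterexample.

\begin{lemma}\label{lem closable}
Assume \emph{(H1)} and \emph{(H2)}, and suppose that
$\|\nabla_0^2u\|_p\le C\{\|\LL u\|_p+\|u\|_p\}$ on $C_0^\infty(\R^{N+1})$. If
$u_n\in C_0^\infty$ and $(u_n,\nabla_0u_n,\nabla_0^2u_n,Yu_n)\to(0,0,0,h)$ in
$L^p(S_T)$, then $h=0$.
\end{lemma}

\begin{proof}
Let $\zeta,\zeta_1\in C_0^\infty(\R^{N+1})$. Apply the inequality to the real and
imaginary parts of $e^{i\mu x_1}(\mu^{-2}\zeta+\zeta_1u_n)$. Let first $n\to\infty$ and
then $\mu\to\infty$. We obtain $\|\zeta\|_p\le2C\|\zeta_1h-a_{11}\zeta\|_p$. Letting
$\zeta\to\zeta_1h/a_{11}$ in $L^p(S_T)$ gives $\zeta_1h=0$.
\end{proof}

\section{Existence results}\label{sec exist}

\begin{proof}[Proof of Theorem \ref{thm exist}]
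\emph{Step I: the estimate.} We use Agmon's device, as in \cite[Section 4.1]{BB}.
Add a scalar variable $y$ to the block $x^0$, with no drift in that direction.
The operator $\LL+\partial_y^2$ satisfies (H1) and (H2). Each of its tubes lies in
the product of an interval and a tube of $\LL$, of comparable measure. So its three
moduli are at most $c\delta$. Apply Theorem \ref{thm main} to
$u(x,t)\zeta(y)e^{i\sqrt\lambda y}$, with a fixed $0\ne\zeta\in C_0^\infty(\R)$. We get
\[
\lambda\|u\|_p\le c\|\LL u-\lambda u\|_p+c(1+\sqrt\lambda)\|u\|_p .
\]
For large $\lambda$, this and \eqref{Nest} prove \eqref{resolvent}, and also
$\NN(u)\le c\|\LL u-\lambda u\|_p$. By restriction and by the method of continuity,
it remains to show that $\LL-\lambda$ has dense range when $T=+\infty$ and $A=I$.

\emph{Step II: mollified drifts.} Let $\LL_n$ have $A=I$ and drift $b_n=\chi_n*b$.
By convexity $b_n$ satisfies (H2), and $\omega_{b_n}\le\omega_b$. Lemma \ref{lem div}
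gives $|\dv b_n|\le c\delta4^n$, so that $\beta_m[b_n]\le c\delta4^{n-m}$ for $m\ge n$.

By \eqref{kappa}, a tube of $b_n$ of radius $r\in[2^{-n},2^{-\kappa}]$ lies in a tube
of $b$ of radius $2^\kappa r$. If $\phi$ is a test function for the first, then
$\chi_n*\phi$ is at most a constant multiple of a test function for the second.
Since $\iint b_n\cdot\nabla\phi=\iint b\cdot\nabla(\chi_n*\phi)$, we get
$\beta_m[b_n]\le c\beta_{m-\kappa}[b]$ for $\kappa\le m<n$. Hence
$b_n^\sharp(2^{-\kappa})\le c\delta$, and Step I applies to $\LL_n$, uniformly in $n$.

For $f\in C_0^\infty$, let
$w(x,t)=-\E\int_0^\infty e^{-\lambda\tau}f(X_\tau,t-\tau)\,d\tau$, where $X_0=x$ and
$dX=b_n(X,t-\tau)d\tau+\sqrt2\,d\mathsf B_\tau$. The noise is additive, and the
$x$-derivatives of $b_n$ of positive order are bounded. So the first two
$x$-derivatives of $X_\tau$, and the inverse of its Jacobian, are bounded by
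$C_ne^{C_n\tau}$. For $\lambda$ large depending on $n$, it follows that
$w,\nabla w,\nabla^2w\in L^p$, and $\LL_nw-\lambda w=f$ a.e. Truncating in $t$, then
in $x$, and mollifying, we see that $w$ lies in the space $W_X^{2,p}$ of $b_n$. Thus
$\LL_n-\lambda$ is onto for large $\lambda$. By the method of continuity, it is onto
for all $\lambda\ge\lambda_0$.

\emph{Step III: dense range.} Let $\|f\|_p=1$, let $L$ be a large integer, and let
$n>2L$. By Step II there is $w\in C_0^\infty$ with
$\|\LL_nw-\lambda w-f\|_p\le\frac18$ and $\NN(w)\le c$. The numbers
$a_i=4^i\|\Delta_iw\|_p$ satisfy $\|(a_i)\|_{\ell^{\bar p}}\le\NN(w)$, where
$\bar p=\max(p,2)$. So there is $m\in[n-2L,n-L]$ with
$\sum_i2^{-|i-m|}a_i\le cL^{-1/\bar p}$. Now
\[
(\LL-\lambda)(\chi_m*w)=\chi_m*(\LL_n-\lambda)w+(b-b_n)\cdot\nabla(\chi_m*w)+\mathcal Ew,
\]
where
\[
\mathcal Ew(x,t)=\int\chi_m(x-x')\big(b_n(x,t)-b_n(x',t)\big)\cdot\nabla w(x',t)\,dx' .
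\]
We have $|b^j-b_n^j|\le c2^{-n|2j-1|}$ and
\[
\|\nabla_j(\chi_m*w)\|_p\le c\sum_i2^{(2j+1)\min(i,m)}4^{-i}a_i\le c2^{m|2j-1|}.
\]
Hence the second term has norm at most $c2^{-L}$.

For $i\le m$, \eqref{incr} gives $\|\mathcal E\Delta_iw\|_p\le c2^{i-m}a_i$. For $i>m$,
integration by parts gives
\[
\|\mathcal E\Delta_iw\|_p\le c(4^m+\delta4^n)4^{-i}a_i\le c4^{m-i}a_i,
\]
provided $\delta\le4^{-2L}$. Thus $\|\mathcal Ew\|_p\le cL^{-1/\bar p}$.

Fix $L$, depending only on $p,\nu,\KK_j$, so that these two errors add up to at
most $\frac18$, and require $\delta\le4^{-2L}$. For large $n$ we also have
$\|\chi_m*f-f\|_p\le\frac18$. So every unit vector is within distance $\frac12$ of
the range of $\LL-\lambda$. By Riesz's lemma the range is dense, and (i) is proved.

\emph{Step IV: the Cauchy problem.} Solve
$(\LL-\lambda_0)v=e^{-\lambda_0t}(f-\LL g)1_{\Omega_T}$ in $S_T$. By
\eqref{resolvent} on $S_0$, we have $v=0$ there. Then $u=g+e^{\lambda_0t}v$ is a
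solution and satisfies the estimate. If $\bar u$ is the difference of two
solutions, then $(\LL-\lambda_0)(e^{-\lambda_0t}\bar u)=0$ in $S_T$, so $\bar u=0$.
\end{proof}

\section{The assumptions on the drift}\label{sec drift}

\subsection{Verification of the Carleson condition}

\begin{proof}[Proof of Proposition \ref{prop suff}]
We rescale to $R=1$. For a tube of radius $r$, Lemma \ref{lem div} gives
$\beta(\QQ)\le c\,\omega_b(r)$, and integration by parts gives
$\beta(\QQ)\le cr^2\|\dv b\|_{L^\infty}$. This proves (a) and (b).

Part (c) is a form of velocity averaging \cite{GLPS}. As
$\beta_m\le c\,\omega_b(1)$, it suffices to find $\sigma>0$ such that
\begin{equation}\label{avg}
\fint_{\QQ_0}\beta_m\le c\,\vartheta^\sigma
\end{equation}
whenever $\QQ_0$ has radius $r_0\le1$ and $\vartheta=2^{-m}/r_0$ is small. We rescale
again, so that $2^{-m}$ becomes $1$ and $r_0$ becomes $1/\vartheta$. The Jacobians
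now have H\"older constant at most $\vartheta^\eta$. Let $\Phi$ be the flow of
$-\chi*b$, and put
\[
L=\vartheta^{-\eta/6},\qquad K=L^3,\qquad \tau=L^{-2},\qquad \mu=1/(2k+1).
\]
Fix $j\ge1$. For $h\in\R^{d_j}$ with $|h|<2$, let
\[
f_h(x,t)=b^j(x,t)-b^j(x-h,t),\qquad
g_h(x,t)=\Big|\fint_t^{t+\tau}f_h(\Phi_{s,t}(x),s)\,ds\Big| .
\]
The function $f_h$ is bounded and $\mu$-H\"older continuous in $x$, with norm at
most $c$. Moreover $|\nabla_{j-1}f_h|\le c\vartheta^\eta=cK^{-2}$.

\emph{Step I.} Let $\phi$ be a test function for $\QQ=\QQ_1(\gamma,t_0)$. In
$\iint b^j\cdot\nabla_j\phi$ we may subtract from $b^j$ its mean over $|y^j|<1$. What
remains is the mean of $f_h$ over $|h-y^j|<1$. Replacing $\phi(y,s)$ by its mean over
the times in $(s-\tau,s)$ costs at most $c\tau$. Also
$x+\gamma(s)-\gamma(t)=\Phi_{s,t}(x)+O(\tau)$ for $(x,t)\in\QQ$ and $t\le s\le t+\tau$.
By Fubini's theorem,
\begin{equation}\label{avg1}
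\Big|\iint b^j\cdot\nabla_j\phi\Big|\le c\tau^\mu+c\int_{|h|<2}\int_\QQ g_h\,dz\,dh .
\end{equation}
The block $b^0$ has Lipschitz constant at most $\vartheta^2$, so it contributes at
most $c\vartheta^2$.

\emph{Step II.} Fix $(x_0,t)$ and $h$. For $t\le s\le t+\tau$, put
\[
x_s=\Phi_{s,t}(x_0),\qquad \Lambda_s=-\int_t^s\nabla_{j-1}b^j(x_{s'},s')\,ds' .
\]
Let $w\in\R^{d_{j-1}}$ and $y\in\R^{d_j}$, with $|w|\le K$ and $|y|\le L$. Set
$\xi(s)=\Phi_{s,t}(x_0+w+y)-x_s$. From $|\dot\xi|\le c(1+|\xi|)$ and $\tau K=L$ we get
$|\xi-w|\le cL$. Consequently $\dot\xi^i=O(L)$ for $i>j$. Since
$K(\vartheta K)^\eta\le1$, we also have $\dot\xi^j=\dot\Lambda_sw+O(L)$. As
$\tau L=1/L$, it follows that
\[
f_h(x_s+\xi(s),s)=F_s(y+\Lambda_sw)+O(L^{-\mu}),\qquad F_s(y):=f_h(x_s+y,s).
\]
Note that $F_s=G_s-G_s(\cdot-h)$, where $G_s(y)=b^j(x_s+y,s)-b^j(x_s,s)$. By
\eqref{omega}, $|G_s(y)|\le cL^{1-2\mu}$ for $|y|\le cL$.

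Give $(w,y)$ the probability density $K^{-d_{j-1}}L^{-d_j}\zeta(w/K,y/L)$, with $\zeta$
smooth and supported in the unit ball. We claim that
\begin{equation}\label{corr}
\big|\E\big[F_s(y+\Lambda_sw)\cdot F_{s'}(y+\Lambda_{s'}w)\big]\big|
\le c\min\Big(1,\frac{L^{-2\mu}\tau}{|s-s'|}\Big).
\end{equation}
We may assume $|s-s'|\ge1/K$, since $F$ is bounded. Use $y'=y+\Lambda_{s'}w$ as a new
variable. As $|\Lambda_{s'}|\le cL/K$, the new density is still a function of
$(w/K,y'/L)$ with bounded support and bounded gradient, times the same
normalization. By convexity, $\Lambda_s-\Lambda_{s'}\in(s'-s)\KK_j$. So there is $w_0$
with $(\Lambda_s-\Lambda_{s'})w_0=h$ and $|w_0|\le c/|s-s'|$. The translation
$w\mapsto w+w_0$ transfers the difference in $F_s=G_s-G_s(\cdot-h)$ to the density.
This gives the bound $cL^{1-2\mu}|w_0|/K$, and \eqref{corr} follows.

Average \eqref{corr} over $s,s'$, using $\min(1,a)\le\sqrt a$. We find
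$\E g_h(x_0+w+y,t)\le cL^{-\mu/2}$. Integration in $x_0$ then shows that $g_h(\cdot,t)$
has mean at most $cL^{-\mu/2}$ on every ball of radius at least $K$. The tubes of
radius $1$ meeting $\QQ_0$ lie in the concentric tube of radius
$2^\kappa/\vartheta\ge K$. Hence \eqref{avg1} implies \eqref{avg}.
\end{proof}

\subsection{Necessity of the square Dini condition}

The functions used in the two counterexamples have compact support and are smooth
in space, with all space derivatives Lipschitz in time. By mollification in $t$,
they can be approximated in the $W_X^{2,p}$ norm by functions in $C_0^\infty$.

\begin{proof}[Proof of Theorem \ref{thm sharp}\,(i)]
The notation in this proof is independent of the previous sections. We may assume
that $\omega\le1$ and that $\varepsilon$ is small. We first work with scalar variables
$(v,x,t)$. We construct a bounded function $g$ with
\begin{equation}\label{g}
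\begin{gathered}
\Lip_v g\le\varepsilon,\\
|g(v,x,t)-g(v,x',t)|\le r\omega(r)\quad\text{if }|x-x'|\le r^3\le1,
\end{gathered}
\end{equation}
such that $Y=(v+g)\partial_x-\partial_t$ violates the conclusion of Lemma
\ref{lem closable}.

\emph{Step I: parameters.} Let $L\ge8$ be a large power of $2$, and let
$0<a\le\varepsilon/16$ be small. Put $r_n=L^{-n}$, $\omega_n=\omega(r_n)$ and
$s_n=1+\sum_{m=1}^n\omega_m^2$, so that $s_n\to\infty$. Let $K_n$ be the power of $2$
in $[2s_n,4s_n)$. Then $K_{n+1}\le2K_n$, and
\begin{equation}\label{abel}
\sum_n\frac{\omega_n^2}{K_n}=\infty,\qquad \sum_n\frac{\omega_n^2}{K_n^2}\le\frac14 .
\end{equation}
The first statement is the Abel-Dini theorem. The second follows from
$\omega_n^2/s_n^2\le1/s_{n-1}-1/s_n$.

At level $n\ge1$, divide $\{0\le v<1\}$ into dyadic intervals $I$ of length
$\ell_n=K_nr_n$, with midpoints $v_I$. Note that $\ell_{n+1}\le\ell_n/4$. Divide
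$\{0\le t<1\}$ into intervals $J=[t_J,t_J+r_n^2)$.

\emph{Step II: the drift.} Fix $0\ne\psi\in C_0^\infty(-1,1)$ with $\int\psi=0$ and
$|\psi'|,|\psi''|\le1$. Fix $\eta:\R\to[0,1]$, with Lipschitz constant
$4/\varepsilon$, equal to $1$ on $[-\varepsilon/4,\varepsilon/4]$ and to $0$ outside
$[-\varepsilon/2,\varepsilon/2]$. We define functions $g_n$ inductively, and write
\[
b_n=v+g_1+\dots+g_n,\qquad \sigma_n=\partial_vb_n-1 .
\]
Given $I,J$ of level $n$ and an integer $0\le i<(4r_n^3)^{-1}$, let $\gamma_i$ solve
$\dot\gamma_i=-b_{n-1}(v_I,\gamma_i,t)$ on $J$, with $\gamma_i(t_J)=4ir_n^3$. For
$v\in I$ and $t\in J$, set
\begin{gather*}
\Psi_n=\sum_i\psi'\Big(\frac{x-\gamma_i(t)}{r_n^3}\Big),\qquad
\Lambda_n=1-\frac{2|v-v_I|}{\ell_n},\\
g_n=a\,\omega_nr_n\,\eta(\sigma_{n-1})\,\Lambda_n\Psi_n .
\end{gather*}
Set $g_n=0$ if $(v,t)\notin[0,1)^2$. We claim the following.
\begin{enumerate}
\item The terms of $\Psi_n$ have disjoint supports, and
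$\Lip_x(\eta(\sigma_{n-1})\Psi_n)\le2r_n^{-3}$.
\item For fixed $(x,t)$, $g_n$ is continuous in $v$. On each $I$, $\partial_vg_n$ is a
multiple of the Haar function of $I$, and $|\partial_vg_n|\le2a\omega_n/K_n\le a$.
\item $|\sigma_n|\le\varepsilon$.
\end{enumerate}
Assume these for $m<n$. Since $\omega_m\le L^{n-m}\omega_n$,
\begin{equation}\label{coarse}
\Lip_xb_{n-1}\le\sum_{m<n}2a\omega_mr_m^{-2}\le4aL^{-1}\omega_nr_n^{-2}.
\end{equation}
So the curves $\gamma_i$ stay more than $2r_n^3$ apart. Also
$\Lip_x\sigma_{n-1}\le4ar_{n-1}^{-3}$, and (1) follows. The function $\sigma_{n-1}$ is
constant in $v$ on each $I$, which gives (2). Finally $\sigma_n=\sigma_{n-1}$ wherever
$|\sigma_{n-1}|\ge\varepsilon/2$, which gives (3).

Let $g=\sum g_n$ and $b=v+g$. If $|x-x'|\le r^3$, the increment of $g$ is at most
\[
\sum_{r_n\ge r}2a\omega_nr^3r_n^{-2}+\sum_{r_n<r}2a\omega_nr_n\le8a\,r\omega(r).
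\]
This proves \eqref{g}. We also record that
\begin{equation}\label{fine}
|b-b_n|\le2aL^{-1}\omega_nr_n,\qquad \int_0^1\sigma_n^2\,dv\le a^2 .
\end{equation}
The second bound follows from \eqref{abel} and the orthogonality of Haar functions.

\emph{Step III: a lower bound.} Fix $0\le\varphi\in C_0^\infty(0,\frac12)$ with
$\int\varphi=1$. For $v\in I$ and $t\in J$, put
\[
\varphi_n=\varphi\Big(\frac{v-v_I}{r_n}\Big)\varphi\Big(\frac{t-t_J}{r_n^2}\Big),\qquad
u_n=r_n^2\,\varphi_n\sum_i\psi\Big(\frac{x-\gamma_i(t)}{r_n^3}\Big),
\]
and let $u_n=0$ elsewhere. This function vanishes unless $|x|<2$ and $v$ lies in
$R_n=\bigcup_I[v_I,v_I+r_n)$, a set of measure $1/K_n$. Integrating over $\R^3$,
\[
\int Yu_n=\int g_n\partial_xu_n-\int u_n\partial_xb_{n-1}+\int(b-b_n)\partial_xu_n .
\]
In this step $C$ depends only on $\psi$ and $\varphi$. By \eqref{coarse} and
\eqref{fine}, the last two terms are at most $CaL^{-1}\omega_n/K_n$ in absolute value.

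On the support of $\varphi_n$ we have $\Lambda_n\ge\frac12$. Moreover
$\int\varphi_n\Psi_n^2=\frac1{4K_n}\int\psi'^2$. Since $\sigma_{n-1}$ is constant in $v$ on
each $I$, Chebyshev's inequality and \eqref{fine} give
\[
\int g_n\partial_xu_n\ge\frac{a\omega_n}2\int\eta(\sigma_{n-1})\varphi_n\Psi_n^2
\ge\frac{a\omega_n}{2K_n}\Big(\frac14\int\psi'^2-\frac{Ca^2}{\varepsilon^2}\Big).
\]
We now fix $a$ small and $L$ large. Then, for some $c_0>0$ and all $n$,
\begin{equation}\label{lower}
\int Yu_n\ge c_0\,\omega_n/K_n .
\end{equation}

\emph{Step IV: an upper bound.} For $m\ge1$, put
\[
\Sigma_m=\sum_{n\le m}\frac{\omega_n^2}{K_n},\qquad
V_m(v)=\sum_{n\le m}\omega_n^21_{R_n}(v),\qquad
w_m=\frac1{\Sigma_m}\sum_{n\le m}\omega_nu_n .
\]
Fix $(v,t)$ with $v\in R_n$. The $i$-th term of $Yu_n$ is
\[
-r_n^2(\partial_t\varphi_n)\,\psi
+\varphi_n\,\psi'\;\frac{b(v,x,t)-b_{n-1}(v_I,\gamma_i(t),t)}{r_n},
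\]
where $\psi$ and $\psi'$ are evaluated at $(x-\gamma_i(t))/r_n^3$. By \eqref{g} and
\eqref{fine}, this function of $x$ is bounded by $C$, and its $C^{1/3}$ seminorm is at
most $C/r_n$. Since $\int\psi=\int\psi'=0$, its integral is $O(\omega_nr_n^3)$.

Subtract from each term a smooth bump on the same interval with the same integral.
In this way $Yu_n=X_n+O(\omega_n)$, where $[X_n]_{C^{1/3}}\le C/r_n$, $\int X_n\,dx=0$,
and the integral of $X_n$ over any interval is $O(r_n^3)$. So the dyadic martingale
difference of $X_n$ on $[-2,2)$ at length $h$ is bounded by
$C\min(h/r_n^3,r_n^3/h)^{1/3}$. By Schur's test, the dyadic square function of
$\sum_{n\le m}\omega_n1_{R_n}(v)X_n$ is at most $CV_m(v)^{1/2}$. The function
$\partial_v^2u_n$ has the same properties as $X_n$. Paley's inequality bounds the
$L^p$ norm of a function of mean zero by that of its dyadic square function. Hence
\[
\|Yw_m(v,\cdot,t)\|_{L^p(\R)}+\|\partial_v^2w_m(v,\cdot,t)\|_{L^p(\R)}
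\le C_p\,\frac{1+V_m(v)}{\Sigma_m}.
\]

Let $n'<n$. If $r_{n'}\ge\ell_n$, then $R_{n'}$ is a union of intervals of level $n$.
Otherwise $R_{n'}$ lies in the left halves of such intervals, and
$R_{n'}\cap R_n=\emptyset$. It follows that
$|R_{n_1}\cap\dots\cap R_{n_j}|\le\prod_iK_{n_i}^{-1}$ for distinct indices. Therefore
\[
\int_0^1e^{V_m}dv\le\int_0^1\prod_{n\le m}(1+2\omega_n^21_{R_n})\,dv\le e^{2\Sigma_m},
\]
and $\|V_m\|_{L^p(0,1)}\le C_p(1+\Sigma_m)$. Thus $Yw_m$ and $\partial_v^2w_m$ are bounded
in $L^p(\R^3)$.

\emph{Step V: conclusion.} The $w_m$ are supported in a fixed compact set, and they
tend to zero uniformly, by \eqref{abel}. By \eqref{lower}, $\int Yw_m\ge c_0$. So,
along a subsequence, $(w_m,\partial_vw_m,\partial_v^2w_m,Yw_m)$ converges weakly in $L^p$
to $(0,0,0,h)$, with $h\ne0$. By Mazur's lemma, suitable convex combinations
$\tilde w_m$ converge strongly.

In $\R^{N+1}$, let $v$ and $x$ denote the first components of $B_1x^0$ and of $x^1$.
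Add $g(v,x,t)$ to the first component of the block $b^1$ in \eqref{B}. After
adjusting $\varepsilon$, \eqref{g} shows that this drift has the required bounds. On
functions of $(v,x,t)$ it acts as above. Choose $\zeta\in C_0^\infty(\R^{N+1})$ with
$\zeta h\ne0$. The functions $\zeta\tilde w_m$ violate the conclusion of Lemma
\ref{lem closable}. Hence \eqref{basic} fails, for every $A$.
\end{proof}

\subsection{Necessity of convexity}

\begin{proof}[Proof of Theorem \ref{thm sharp}\,(ii)]
For some $j$ there are $\bar\eta\ne0$, matrices $M_i\in\KK_j$ and weights $\mu_i>0$, with
$\sum\mu_i=1$, such that $\sum\mu_iM_i^T\bar\eta=0$. The vector $e=\mu_1M_1^T\bar\eta$ is
nonzero, and the segment $[-e,e]$ lies in the convex hull of the vectors
$M_i^T\bar\eta$. For $i\ne j$, fix constant matrices $B_i\in\KK_i$. Then
$e'=B_1^T\cdots B_{j-1}^Te\ne0$.

Fix $0\ne\varphi\in C_0^\infty(-\frac14,\frac14)$. On $J_n=(n,n+1)$, $n\ge1$, put
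$f_n(t)=\sqrt n\,\varphi(n(t-n-\frac12))$, and take $\lambda_n\ge\sup|f_n^{(j)}|$. Let
$\eta(t)\in\R^N$ solve $\dot\eta=B(t)^T\eta$ on $J_n$, where $\eta^j(n)=\lambda_n\bar\eta$ and
the other blocks of $\eta(n)$ vanish. Then $\eta^j$ is constant, and
$\dot\eta^{j-1}=\lambda_nB_j(t)^T\bar\eta$. By switching $B_j(t)$ rapidly among the $M_i$,
we can make $\eta^{j-1}$ uniformly as close as we wish to $f_n^{(j-1)}e$. So we can
arrange that $|\eta^0-f_ne'|\le1$ on $J_n$. In particular $\int_{J_n}|\eta^0|^2\le C$.
Outside the intervals $J_n$, let $B_j=M_1$.

Fix $0\ne\zeta\in C_0^\infty(\R^N)$, and $\zeta_1\in C_0^\infty(0,1)$ equal to $1$ on
$[\frac14,\frac34]$. Put
\[
u_n=\zeta(x)\zeta_1(t-n)\exp\Big(i\eta(t)\cdot x-\int_n^t|\eta^0|^2\Big).
\]
For $A=I$ the exponential is annihilated by $\LL$. Hence
\[
\|\LL u_n\|_{L^p}+\|u_n\|_{L^p}\le C\big(1+\|\eta^0\|_{L^p(J_n)}\big)
\le C\big(1+n^{\frac12-\frac1p}\big).
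\]
On the other hand,
$\|\nabla_0^2u_n\|_{L^p}\ge C^{-1}n^{1-\frac1p}-C(1+n^{\frac12-\frac1p})$. Letting
$n\to\infty$ contradicts \eqref{basic}.
\end{proof}

\end{document}
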